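# Strong conflict-free colouring of intervals: an approximation scheme and tight hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhannya and Narayanaswamy claimed a polynomial-time algorithm for optimal $k$-strong conflict-free colouring of interval hypergraphs. We show that their argument fails on four points and that the claim is false unless P = NP. We then prove a replacement: a polynomial-time approximation scheme, with $k$ part of the input. The best ratios previously established were $2$ for $k=1$ and $5-2/k$ for $k\ge2$. We also show that for every fixed $k$, including $k=1$, exact solution requires time $n^{\Omega(k\log n)}$ under the Exponential Time Hypothesis. This matches the known upper bound.

## 1. Introduction

Let $F$ be a family of nonempty intervals of $[n]$, called *members*. A *$q$-colouring* gives some points of $[n]$ a colour from $[q]$ and leaves the rest uncoloured. A point is *unique* in an interval $I$ if it lies in $I$, is coloured, and no other point of $I$ has its colour. We then also call its colour unique in $I$.

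Write $u(I)$ for the number of unique points of $I$, and put $d(I)=\min(k,|I|)$. A colouring is *valid*, or *$k$-strong conflict-free*, if $u(I)\ge d(I)$ for all $I\in F$. Let $\chi(F)$ be the least number of colours in a valid colouring.

### Previous results

- For $k=1$, Cheilaris and Smorodinsky [2] gave a 2-approximation and an exact $n^{O(\log n)}$ algorithm. They asked whether there is an approximation scheme, or even an exact polynomial algorithm.
- For $k\ge2$, Gargano and Rescigno [5] gave a $(5-2/k)$-approximation.
- The joint paper [1] contains both ratios and a quasipolynomial exact algorithm for polylogarithmic $k$. Tracking the last two occurrences of each colour finds a valid $q$-colouring, if there is one, in time $n^{O(q)}$. Since $\chi(F)=O(k\log n)$ [5], this gives time $n^{O(k\log n)}$.
- The main theorem of Dhannya and Narayanaswamy [3] states that an optimal colouring can be found in polynomial time. The case $k=1$ is also stated in [4], and is still used as a subroutine [8].

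### New results

The exact theorem of [3] cannot be strengthened as stated, because it is false unless P = NP. We prove the following instead.

**Theorem 1.** For every $0<\varepsilon\le1$ there is a deterministic algorithm that, given $F$ and $k$, finds a valid colouring with at most $(1+\varepsilon)\chi(F)$ colours in time $n^{\mathrm{poly}(1/\varepsilon)}$. The exponent does not depend on $k$.

**Theorem 2.** Consider the problem of deciding whether $\chi(F)\le q$.

(a) It is NP-complete when $k$ is part of the input.

(b) For every fixed $k\ge1$, it is W[1]-hard with parameter $q$. Hence the running time in Theorem 1 cannot be improved to $g(\varepsilon)n^{O(1)}$, with $g$ computable, unless FPT = W[1].

(c) Assume the Exponential Time Hypothesis (ETH). There is an absolute constant $\delta>0$ such that for no fixed $k\ge1$ can the problem be solved in time $O(n^{\delta k\log n})$.

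These answer both questions of [2]. Both theorems also hold when every point must be coloured. For Theorem 1, add all singletons to $F$. For Theorem 2, the colourings we construct colour every point.

Section 2 locates the error in [3]. Section 3 proves Theorem 2, and Sections 4–6 prove Theorem 1.

We will use the following inequality from [5]. Suppose a valid colouring uses $b$ colours on a member $I$ with $|I|\ge k$, and at least $a$ colours on each of two disjoint subintervals of $I$. Every unique colour of $I$ is missing from one of the two, so $k\le2(b-a)$. Thus
$$b\ge a+\lceil k/2\rceil.\tag{1}$$

## 2. A four-point counterexample to the rounding in [3]

The *conflict graph* of [3] has a node $(I,v)$ for each $v\in I\in F$. Nodes $(I,v)$ and $(J,w)$ are adjacent if $v\ne w$ and one of $I,J$ contains both $v$ and $w$.

The linear program of [3] asks for node weights $x_{I,v}\in[0,1]$ with $\sum_v x_{I,v}=d(I)$, and bounds clique weights by $q$. Section 4.4 of [3] claims that every solution can be rounded to an integral one with the same $q$, which yields a valid $q$-colouring.

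Take $k=1$ and
$$F=\{\{1\},\{2\},\{3\},\{4\},[1,2],[3,4],[1,4]\}.$$
Two applications of (1) give $\chi(F)\ge3$. Now let
$$S_1=\{1\},\quad S_2=\{3\},\quad S_3=\{2,4\},\quad S_4=\{1,2,3,4\},$$
and put $x_{I,v}=\frac12|\{i:S_i\cap I=\{v\}\}|$.

For every member $I$, exactly two indices satisfy $|S_i\cap I|=1$, so $\sum_vx_{I,v}=1$. For each $i$, the nodes $(I,v)$ with $S_i\cap I=\{v\}$ form an independent set, so every clique has weight at most $2$. The program is therefore feasible with $q=2$, and no rounding procedure has the claimed property.

## 3. Hardness

We write gadgets from left to right as concatenations. Each copy of a gadget brings its own members.

### 3.1 Blocks

Let $g=\lceil k/2\rceil$. For $1\le j\le k$, the gadget $P_j$ consists of $j$ points. For $j>k$, it consists of two copies of $P_{j-g}$. In both cases the whole of $P_j$ is a member. This generalises the $\mathcal J$-configurations of [2]. We have $j\le|P_j|\le k4^{j/k}$.

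By (1), $P_j$ needs at least $j$ colours. It also has a valid colouring of all its points with $j$ colours. Indeed, for $j>k$, colour the two copies identically. Each has at least $\min(k,j-g)\ge g$ unique colours. Replace $g$ of these by new colours in the second copy. The whole interval then has at least $2g\ge k$ unique colours.

For $j>k$, the *block* $E_j$ consists of $k+2$ copies of $P_{j-k}$ followed by $k$ *spare* points.

**Lemma 3.** Let $I\supseteq E_j$ be a member. Suppose a valid colouring uses on $I$ only colours from a set $Q$ of size $j$. Then exactly $k$ colours of $Q$ occur at most once in $E_j$, and each of them occurs exactly once in $I$. In particular, every colour of $Q$ occurs in $I$.

*Proof.* Each copy of $P_{j-k}$ misses at most $k$ colours of $Q$. A colour occurring at most once in $E_j$ is missed by at least $k+1$ copies. The number of such colours is therefore at most $k(k+2)/(k+1)<k+1$. They include all unique colours of $I$, of which there are at least $k$. ∎

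### 3.2 One side of the construction

Fix $h\ge1$ and $N\ge2$, and let $p=k+3h$. A *row* $X$ consists of points $X(1),\dots,X(N)$.

- A *selector* has the form $X\,E\,Y\,E\,Z$, with three rows and two blocks.
- A *switch* has the form $U\,E\,V$, with two rows and one block.

The gadget $L$ consists of $h$ selectors, then $h$ switches, then a *tail* $P_kP_k$. From left to right, its $3h$ blocks are $E_p,E_{p-1},\dots,E_{k+1}$.

Let $A_j$ and $B_j$ be the rows immediately before and after $E_j$. Thus the middle row of a selector is $B_j=A_{j-1}$ for some $j$. For each $j$, add the members
$$[A_j(i),B_j(i-1)],\qquad 1\le i\le N+1,\tag{2}$$
where $A_j(N+1)$ and $B_j(0)$ mean the first and last points of $E_j$. The case $i=N+1$ is $E_jB_j$.

For $x\in L$, let $\sigma(x)$ be the suffix of $L$ starting at $x$. Under a given colouring, call $x$ *good* if $\sigma(x)$ has a unique point, and *bad* otherwise. *Mark* the first point of every $E_j$ and of every $B_j$.

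Given numbers $a,b\in[N]$ for each selector and $s\in[N]$ for each switch, consider the points
$$X(i)\ (i\le a),\quad Y(i)\ (a<i\le b),\quad Z(i)\ (i>b),\quad U(i)\ (i\le s),\quad V(i)\ (i>s).\tag{3}$$

**Lemma 4.** Suppose $L$ is validly coloured with at most $p$ colours and all marked points are good. Then the numbers $a,b,s$ can be chosen so that all points in (3) are bad.

*Proof.* Let $Q_p$ be a set of $p$ colours containing those used. For $j=p,p-1,\dots,k+1$, assume that only colours from a $j$-set $Q_j$ occur from $E_j$ onwards.

The first point of $E_j$ is good, so its suffix has a unique colour $c_j$. By Lemma 3, $c_j$ occurs in $E_jB_j$. Hence only colours of $Q_{j-1}=Q_j\setminus\{c_j\}$ occur after $B_j$, and the induction continues.

By Lemma 3, each colour of $Q_j$ occurs in $E_jB_j$. Each colour of $Q_k$ occurs twice in the tail. Consequently,
$$\text{each colour of }Q_{j-1}\text{ occurs at least twice from }E_j\text{ onwards.}\tag{4}$$

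We prove the following by induction on increasing $j$.

> $(*_j)$ The colour $c_j$ occurs at some point $B_j(a_j)$. If $i\le a_j$ and $\sigma(A_j(i))$ uses only colours of $Q_j$, then it contains each of them at least twice.

Suppose $c_j$ does not occur in $B_j$. Then $\sigma(B_j(1))$ uses only $Q_{j-1}$. If $j=k+1$, the tail repeats all these colours. Otherwise this suffix contains $\sigma(A_{j-1}(1))$, which repeats them all by $(*_{j-1})$. In both cases the marked point $B_j(1)$ is bad, a contradiction.

For the second assertion, Lemma 3 gives an occurrence of $c_j$ in $[A_j(i),B_j(i-1)]$, and $B_j(a_j)$ is another. The other colours are repeated by (4). This proves $(*_j)$.

Now consider the three kinds of rows.

- If $A_j$ is the first row of a selector or switch, its suffixes use only $Q_j$. So $A_j(i)$ is bad for $i\le a_j$.
- If $Y=B_j=A_{j-1}$ is a middle row and $i>a_j$, then $\sigma(Y(i))$ uses only $Q_{j-1}$. So $Y(i)$ is bad for $a_j<i\le a_{j-1}$.
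- If $B_j$ is a last row and $i>a_j$, then $\sigma(B_j(i))$ uses only $Q_{j-1}$. As above, all these colours are repeated in $\sigma(A_{j-1}(1))$ or in the tail. So $B_j(i)$ is bad.

Take $(a,b)=(a_j,a_{j-1})$ for the selector with blocks $E_j,E_{j-1}$, and $s=a_j$ for the switch with block $E_j$. ∎

**Lemma 5.** Choose any numbers $a,b,s$ with $a<b$ in every selector. There is a valid $p$-colouring of all points of $L$ in which all marked points, and all row points not listed in (3), are good.

*Proof.* Define the $a_j$ from $a,b,s$ as at the end of the last proof, and colour as follows.

- Give colour $j$ to $A_j(a_j)$ and $B_j(a_j)$. There is no collision, since $a<b$.
- Give all other row points colour $k$.
- In $E_j$, colour the copies of $P_{j-k}$ validly with $k,\dots,j-1$, and the spare points with $1,\dots,k$.
- Colour the tail validly with $1,\dots,k$.

Each member (2) contains exactly one of $A_j(a_j)$ and $B_j(a_j)$. So the $k$ colours $1,\dots,k-1,j$ are unique in it.

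Colour $j$ does not occur between these two points, or after the second. Hence every point of $(A_j(a_j),B_j(a_j)]$ is good. These ranges contain all the required points. ∎

### 3.3 The reduction

A *constraint system* has variables $x_1,\dots,x_h\in\{2,\dots,N\}$ and a list of forbidden conjunctions "$x_v=i$ and $x_w=i'$". We allow $v=w$.

**Proposition 6.** Given $k$ and a constraint system, one can construct $F$ and $q$ with
$$q<4k+6h,\qquad n=O\!\left(hN+hk^2\,2^{12h/k}\right),$$
such that $\chi(F)\le q$ if and only if the system is satisfiable. The construction takes time polynomial in $n$.

*Proof.* Put $q=p+k(\lceil p/k\rceil+1)$, so that $2p+k\le q<2p+2k$. The line is
$$K\ L\ M\ R\ K'.$$
Here $M$ consists of $k-1$ points, and $K=E_qE_{q-k}\cdots E_{p+k}$ consists of new blocks. For each block of $K$, add two members: the block itself, and the interval from its first point to the end of $L$.

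The part $RK'$ is the mirror image of $KL$. Members, row indices, marks and the definition of goodness are all mirrored.

Additionally mark $X(N)$ in every selector. For each marked $x\in L$, add the member $\sigma(x)\cup M$, and do the same symmetrically in $R$.

For points $x,y$ on opposite sides of $M$, the *clause* $x\vee y$ is the member with endpoints $x$ and $y$. Pair the $v$-th selector on each side with the $v$-th switch on the other side. For each pair, add the clauses
$$X(i)\vee V(i+1)\quad(1\le i<N),\qquad Z(i)\vee U(i)\quad(1\le i\le N).\tag{5}$$

Let $Y_v$ and $Y'_v$ be the middle rows of the $v$-th selectors of $L$ and $R$. Add the clause
$$Y_v(i)\vee Y'_w(i')\tag{6}$$
whenever "$x_v=i$ and $x_w=i'$" is forbidden, and also whenever $v=w$ and $i\ne i'$.

There are $O(h)$ rows and blocks, and each block has $O(k^24^{q/k})$ points. This gives the bound on $n$.

*From a colouring to a solution.* Take a valid $q$-colouring. Suppose at most $j$ colours occur from the block $E_j$ of $K$ to the end of $L$. Apply Lemma 3 to the two members added for this block. The same $k$ colours occur exactly once in both, so they do not occur between this block and the end of $L$. By induction, $L$ uses at most $p$ colours. So does $R$.

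The set $M$ supplies at most $k-1$ unique points to any member. Therefore every marked point is good, and every clause has a good endpoint.

Apply Lemma 4 on both sides, and consider a selector and its paired switch.

- Since $X(N)$ is good, $a<N$.
- Since $X(a)$ is bad, $V(a+1)$ is good. Hence $a+1\le s$.
- Since $U(s)$ is bad, $Z(s)$ is good. Hence $s\le b$.

Thus $a<b$, so $b\ge2$ and $Y(b)$ is bad. By (6), the two $v$-th selectors have the same value $b$, and these values satisfy the system.

*From a solution to a colouring.* For the $v$-th selectors and switches take $a=x_v-1$ and $b=s=x_v$. Colour $L$ and $R$ by Lemma 5, using disjoint sets of $p$ colours. Give $M$ another $k-1$ distinct colours.

All marked points are good, and each clause (5) has a good endpoint. In $Y_v$ and $Y'_v$, only the point with index $x_v$ can be bad, so each clause (6) has a good endpoint too. All the members added for marks and clauses therefore have $k$ unique points.

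Finally, extend the colour set $Q_p$ of $L$ to a chain $Q_p\subset Q_{p+k}\subset\dots\subset Q_q=[q]$ with $|Q_j|=j$. In the block $E_j$ of $K$, use $Q_{j-k}$ on the copies of $P_{j-k}$ and $Q_j\setminus Q_{j-k}$ on the spare points. The spare points are unique in both members added for this block. Treat $K'$ symmetrically. ∎

**Proof of Theorem 2.**

(a) Membership in NP is clear. Encode 3-colourability of an $h$-vertex graph as a constraint system with $N=4$, and take $k=h$. Then $n=O(h^3)$.

(b) Encode the existence of an $h$-clique with $h$ variables ranging over the vertices. For fixed $k$, Proposition 6 is a parameterised reduction with $q=O(h)$. A $(1+\varepsilon)$-approximation with $\varepsilon=1/(q+1)$ decides whether $\chi(F)\le q$, which gives the second assertion.

(c) Under ETH there is $c_0>0$ such that 3-colourability of $\nu$-vertex graphs cannot be decided in time $O(2^{c_0\nu})$ [7]. We use the standard grouping argument. After padding with isolated vertices, split the vertices into $h=\lceil\sqrt{k\nu}\rceil$ groups of size $\lceil\nu/h\rceil$. Use one variable for the colouring of each group, so that $N=3^{\lceil\nu/h\rceil}+1$.

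Once $\nu$ is large in terms of $k$, Proposition 6 gives $\log_2n\le c_1\sqrt{\nu/k}$ with an absolute constant $c_1$. The reduction takes time $2^{o(\nu)}$, and $n^{\delta k\log_2n}\le2^{\delta c_1^2\nu}$. Take $\delta=c_0/c_1^2$. ∎

## 4. Tools for the approximation scheme

Our first tool rests on a correct result of [3], the perfectness of its co-occurrence graphs. We give a direct proof of the form we need.

**Lemma 7 (merging).** Given colourings $C_i$ with $q_i$ colours, one can compute in polynomial time a colouring $C$ with at most $\sum q_i$ colours with the following property. For every interval $I$, each point unique in $I$ under some $C_i$ is unique in $I$ under $C$. In particular, $\chi$ is subadditive.

*Proof.* For each point $v$ coloured by some $C_i$, let $[l_v,r_v]$ be the union of all intervals in which $v$ is unique under some $C_i$. Write $v\prec w$ if $r_v<w$ and $v<l_w$. This is a strict partial order. Any partition into chains, with one colour per chain, has the required property.

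Let $A$ be an antichain with leftmost point $v$ and rightmost point $w$. Then $r_v\ge w$ or $l_w\le v$, so one of $v,w$ is unique in $[v,w]$ under some $C_i$. Label that point by $i$ and its colour under $C_i$. Delete it from $A$ and repeat.

All later points lie in $[v,w]$, so no label is used twice. Hence $|A|\le\sum q_i$. Dilworth's theorem gives the required partition, and bipartite matching computes it. ∎

The *ply* of a list of intervals is the largest number of them containing one point. A list of ply $w$ splits greedily into $w$ classes of pairwise disjoint intervals. A *star* is a family of intervals with a common point, its *centre*. Its *hull* is the union of its intervals.

**Lemma 8.**

(a) A union of stars whose hulls have ply at most $w$ can be validly coloured, in polynomial time, with at most $2kw$ colours.

(b) Suppose no interval of a family contains two disjoint intervals of that family. Then the family splits, in polynomial time, into stars $S_1,S_2,\dots$ such that the hulls of $S_i$ and $S_j$ are disjoint whenever $|i-j|\ge3$.

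*Proof.* (a) For one star, give distinct colours to the points of its hull within distance $k-1$ of the centre. Stars with disjoint hulls can share colours. Merge the resulting colourings, one for each class of disjoint hulls.

(b) We use greedy piercing, as in [2]. Repeatedly choose the interval with the smallest right endpoint $z_i$ among those disjoint from the intervals already chosen. Every interval contains some $z_i$. None contains three of them, since it would then contain two chosen intervals. Put an interval in $S_i$ if $z_i$ is the first such point it contains. The hull of $S_i$ then lies in $(z_{i-1},z_{i+2})$. ∎

## 5. Instances that need $O(k)$ colours

**Proposition 9.** Fix an integer $\lambda\ge1$ and $0<\eta\le1$. There is an algorithm with running time $n^{\mathrm{poly}(\lambda/\eta)}$ that, given $F$, $k\le n$ and $q\le\lambda k$, either fails or returns a valid colouring with at most $q+\eta k$ colours. It does not fail if $\chi(F)\le q$.

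Set
$$\gamma=\frac{\eta}{200},\qquad \beta=\frac{\eta\gamma}{5000\lambda},\qquad \delta=\frac{\eta\beta^2}{5000},$$
$$G=\lceil\gamma k\rceil,\qquad B=\lceil\beta k\rceil,\qquad \Delta=\lceil\delta k\rceil.$$
There is $k_0=\mathrm{poly}(\lambda/\eta)$ such that every $k\ge k_0$ satisfies
$$\delta k\ge1,\qquad \Delta\le B,\qquad 12B\le G\le k,\qquad 121k^2e^{-3B/4}<\tfrac12.$$
For $k<k_0$, use the exact $n^{O(q)}$ algorithm. From now on assume $k\ge k_0$.

Call a member *short* if its size is at most $k+G$, and *long* otherwise. We first show that long members can be given some slack cheaply. We then solve the strengthened instance up to a small error, and finally repair that error.

**Lemma 10 (slack).** If $\chi(F)\le q$, there is a valid colouring with at most $q+720\lambda kB/G$ colours in which every long member has $u(I)\ge k+3B$.

*Proof.* Fix a valid $q$-colouring $C$. Give a long member depth 1 if it contains no two disjoint long members. Otherwise its depth is one plus the maximum, over such pairs, of the smaller of their two depths.

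By (1), a member of depth $\rho$ contains at least $\rho k/2$ colours, so $\rho\le2\lambda$. Lemma 8(b) applies to the members of each depth. Thus the long members split into stars, and these stars fall into at most $6\lambda$ classes with pairwise disjoint hulls.

Consider one star. Let $X$ be the part of its hull within distance $2k$ of the centre, so $|X|\le5k$. For a member $I$ of the star with $u(I)<k+3B$, let $D(I)$ be the set of points of $I\cap X$ that are not unique in $I$. Since $|I\cap X|\ge k+G$, we have $|D(I)|\ge G/2$.

Whether $v\in X$ lies in $D([l,r])$ depends only on four comparisons: $l$ with $v$ and with the previous occurrence of its colour, and $r$ with $v$ and with the next occurrence. Hence there are at most $(2|X|+1)^2\le121k^2$ distinct sets $D(I)$.

Sample each point of $X$ independently with probability $12B/G$. By the Chernoff bound, a given $D(I)$ receives fewer than $3B$ points with probability at most $e^{-3B/4}$. By Markov's inequality, the sample has more than $120kB/G$ points with probability at most $1/2$. So some sample of at most this size meets every $D(I)$ in at least $3B$ points.

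For each class of stars, form a colouring that gives distinct colours to the points within each sample, reusing colours between stars. Merge these colourings with $C$. ∎

The next lemma coarsens the dynamic program of [1, 2]. Its merging of cells is in the spirit of quantile summaries [6].

**Lemma 11 (coarse dynamic program).** Given demands $e(I)$ for $I\in F$ and an integer $q'$, there is an algorithm with running time $n^{O((1+q'/\Delta)^2)}$ that either fails or returns a $q'$-colouring with $u(I)\ge e(I)-\Delta$ for all members. It does not fail if some $q'$-colouring has $u(I)\ge e(I)$ for all members.

*Proof.* We may assume $q'\le n$. Once $[1,r]$ is coloured, each colour has two *tokens*, at its last and second-last occurrences. A missing occurrence is placed at $0$.

A *summary* at time $r$ consists of:

- a partition of $[1,r]$ into at most $m=\lfloor4q'/\Delta\rfloor+1$ intervals, called *cells*, each holding at most $\Delta$ tokens, together with an unrestricted cell $\{0\}$;
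- for each pair of cells, the number of colours whose second-last and last tokens lie in those cells, respectively.

There are $n^{O(m^2)}$ summaries.

A transition first appends the cell $\{r+1\}$. It then either leaves $r+1$ uncoloured, or moves one colour from a pair of cells $(H,H')$ to $(H',\{r+1\})$. Finally, it may merge consecutive cells other than $\{0\}$. The result must be a summary.

Every path of transitions from the initial summary is realised by a colouring: at each step, choose any colour belonging to the specified pair.

Conversely, every colouring yields such a path. After each step, merge adjacent cells as long as some adjacent pair holds at most $\Delta$ tokens. There are only $2q'$ tokens, so at most $m$ cells remain.

For $I=[l,r]$, the value $u(I)$ is the number of last tokens in $I$ minus the number of second-last tokens in $I$, at time $r$. Let $H$ be the cell containing $l$. Let $\tilde u(I)$ be the number of last tokens in or after $H$, minus the number of second-last tokens strictly after $H$. The summary determines $\tilde u(I)$, and
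$$u(I)\le\tilde u(I)\le u(I)+\Delta.$$

Keep only the summaries at time $r$ with $\tilde u(I)\ge e(I)$ for all members ending at $r$. Then search for a path from time $0$ to time $n$. ∎

**Lemma 12 (repair).** Suppose a $q'$-colouring $C$ has $u(I)\ge d(I)-\Delta$ on short members and $u(I)\ge k+2B$ on long members. Then one can compute in polynomial time a valid colouring with at most
$$q'+784\Delta k^2/B^2+10(G+\Delta)$$
colours.

*Proof.* An *arc* joins two consecutive occurrences of a colour. We set aside a sparse set of points, and then lengthen the short arcs.

*Step 1: exceptional points.* Split the inclusion-maximal short members into stars by Lemma 8(b). Each hull is the union of two members of its star, one a prefix and one a suffix of the hull. For each of these chosen members, put into a set $Z$ all its points that are not unique in it, including uncoloured points.

Each chosen member contributes at most $G+\Delta$ points. Every short member $I$ lies in a hull, and that hull meets at most five hulls. So $|I\cap Z|\le10(G+\Delta)$. Colour $Z$ cyclically, from left to right, with $10(G+\Delta)$ colours. Under this colouring $C_Z$, every point of $I\cap Z$ is unique in $I$.

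A point of $I\setminus Z$ is unique under $C$ in a prefix or a suffix of the hull containing $I$. It is therefore coloured, and it is an end of at most one arc inside $I$.

Let the *weight* of an arc be the number of its ends outside $Z$. Let $w(I)$ be the total weight of the arcs inside $I$. For short $I$, this counts the non-unique points of $I\setminus Z$, so
$$w(I)\le|I|-d(I)+\Delta.\tag{7}$$

*Step 2: relinking.* Cut the line into *segments* of $B$ consecutive points, the last possibly shorter. For an arc $(x,y)$ with $0<y-x<2k$, its *type* records the segment of each end and whether each end lies in $Z$. Longer arcs are left unchanged.

Suppose a type has $m$ arcs, with left ends $x_1<\dots<x_m$ and right ends $y_1<\dots<y_m$. Necessarily $x_i<y_i$. Replace these arcs by
$$(x_i,y_{i+\Delta}),\qquad 1\le i\le m-\Delta.$$
In this type, $\min(m,\Delta)$ points lose their successor, and equally many lose their predecessor.

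The coloured points now form disjoint increasing paths. Define the *span* of a path as follows.

- If its first point lost a predecessor, the span begins $2k$ before that point. Otherwise it begins at $-\infty$.
- If its last point lost a successor, the span ends $2k$ after that point. Otherwise it ends at $+\infty$.

The number of spans containing a point $x$ is the number beginning at or before $x$, minus the number ending before $x$. At most $q'$ spans begin at $-\infty$. Each type contributes at most $\Delta$ to the difference. It contributes zero if all its points are greater than $x+2k$, or all are less than $x-2k$.

The points of one type are within $2k+2B\le4k$ of each other. So a contributing type lies in $[x-6k,x+6k]$, which meets at most $14k/B$ segments. There are at most $4(14k/B)^2$ such types. The spans therefore have ply at most $q'+784\Delta k^2/B^2$.

Colour the paths with at most that many colours, so that paths with intersecting spans get different colours. Call the resulting colouring $C'$. A coloured point $v\in I$ is unique in $I$ under $C'$ whenever
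$$I\text{ lies in the span of the path of }v,\text{ and no arc at }v\text{ lies inside }I.\tag{8}$$

*Step 3: long members.* Let $I=[l,r]$ be long, and let $v$ be unique in $I$ under $C$. Disregard $v$ if its old predecessor lies in the segment of $l$, or its old successor lies in the segment of $r$. This excludes at most $2B$ points.

For every other $v$, there are three possibilities on the left.

- It had no predecessor. Then its span begins at $-\infty$.
- It lost its predecessor. Then its span begins at $v-2k$, before the old predecessor and hence before $l$.
- Its present predecessor lies in the same segment as the old one, and hence before $l$.

The right side is symmetric. So (8) holds, and $I$ has at least $k$ unique points under $C'$.

*Step 4: short members.* Let $I=[l,r]$ be short. Every original arc inside $I$ has a type, because $|I|\le2k$.

For a type with $m$ arcs, let $a=|\{i:x_i\ge l\}|$ and $b=|\{i:y_i\le r\}|$. At least $a+b-m$ of its arcs were inside $I$ before relinking. Exactly $\max(0,a+b-m-\Delta)$ are inside afterwards. So the count for each type either becomes zero or drops by at least $\Delta$.

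Weights are constant on types. Hence the new total weight $w'(I)$ is zero or at most $w(I)-\Delta$. By (7), in both cases $w'(I)\le|I|-d(I)$.

A point of $I\setminus Z$ with no arc inside $I$ satisfies (8), again because $|I|\le2k$. So at most $|I|-d(I)$ points of $I\setminus Z$ fail to be unique under $C'$.

Merging $C'$ with $C_Z$ now gives a valid colouring. ∎

**Proof of Proposition 9.** Run Lemma 11 with $q'=q+\lfloor720\lambda kB/G\rfloor$. Use demand $d(I)$ on short members and $k+3B$ on long members. By Lemma 10, this succeeds if $\chi(F)\le q$. Since $\Delta\le B$, Lemma 12 applies to any colouring it returns.

The number of colours beyond $q$ is at most
$$\left(\frac{1440\lambda\beta}{\gamma}+\frac{1568\delta}{\beta^2}+40\gamma\right)k<\eta k.$$
Finally, $q'/\Delta\le\mathrm{poly}(\lambda/\eta)$, which gives the running time. ∎

## 6. Splitting an instance into layers

We now split an arbitrary instance into layers that each need $O_\varepsilon(k)$ colours, while losing only a factor $1+\varepsilon$. The main step shows that colours which are repeated often in a region need not be paid for there.

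**Lemma 13.** Partition the line into intervals, called *windows*, and suppose every member of $F$ contains a window. Suppose $F$ has a valid $q$-colouring such that, in each window contained in $\bigcup F$, at most $\tau$ colours of $[q]$ occur at most twice. Then for every integer $s\ge1$,
$$\chi(F)\le\tau+2s+12k\tau/s.$$

*Proof.* For each colour, take the members in which it is unique, and split them into connected components under intersection. Call the union of a component a *lifetime* of that colour. Lifetimes are intervals, and those of one colour are disjoint.

Suppose a lifetime contains a window $W$. Any member meeting $W$ meets it in a prefix or a suffix, because it contains a window. So two members of the component cover $W$, and the colour occurs at most twice in $W$. Thus at most $\tau$ lifetimes contain $W$.

A lifetime meeting $W$ contains $W$ or a neighbouring window. Thus at most $3\tau$ lifetimes meet $W$.

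Consider a lifetime that meets $W$ without containing it. Say that it *ends in* $W$ if it contains the preceding window. Otherwise it contains the following window, and we say that it *starts in* $W$.

Among the lifetimes ending in $W$, keep the $s$ that begin furthest left, or all of them if there are fewer. Say that the others are *cut at* $W$. Let $S_W$ consist of the members that meet $W$ and belong to the components of these cut lifetimes. Each contains a window to the left of $W$, and hence the first point of $W$. So $S_W$ is a star.

Suppose the hull of $S_W$ contains a point $x$, lying in a window $W'$. Then $s$ lifetimes were kept at $W$. Each begins no later than $x$ and reaches $W$, so it meets $W'$. Different windows $W$ keep different lifetimes, since a lifetime ends in at most one window. The hulls of the stars $S_W$ therefore have ply at most $3\tau/s$. By Lemma 8(a), these stars need at most $6k\tau/s$ colours.

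Treat the lifetimes starting in each window symmetrically, at a cost of another $6k\tau/s$ colours. Remove the members of all these stars from $F$. Trim each lifetime by deleting its part in any window at which it was cut.

The trimmed lifetimes have ply at most $\tau+2s$. Give them at most $\tau+2s$ new colours, so that intersecting ones get different colours. If a point lies in a trimmed lifetime of its old colour, give it the new colour of that lifetime. Leave all other points uncoloured.

A remaining member lies inside a trimmed lifetime of each of its unique colours. So its unique points stay unique. Subadditivity completes the proof. ∎

For any interval $J$, put $f(J)=\chi(\{I\in F:I\subseteq J\})$. For integers $b\ge1$,
$$f(J)\ge b+2k\ \Longrightarrow\ J\text{ contains two disjoint intervals with }f\ge b.\tag{9}$$
To see this, write $J=[l,r]$ and take the least $x$ with $f([l,x])\ge b$. If $f([x+1,r])<b$, the members inside $J$ that avoid $x$ need at most $b-1$ colours. Those containing $x$ form a star. This would give $f(J)\le b-1+2k$, a contradiction.

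Fix a power of two $c\ge8$, and put
$$t=c^2k,\qquad T=(c^2+24c)k.$$

**Lemma 14.** Let $a\ge0$ be an integer and let $J$ be an interval with $f(J)\le a+t$. The members $I\subseteq J$ with $f(I)>a$ can be validly coloured with $T$ colours.

*Proof.* Put $b=a-ck$. If $b\le0$, then $f(J)\le T$ and we are done. Assume $b\ge1$.

Call a subinterval of $J$ *rich* if it contains $c$ disjoint intervals with $f\ge b$. Since $2(\log_2c+1)\le c$, repeated use of (9) shows that every $I$ with $f(I)>a$ contains $2c$ such intervals. So it contains two disjoint rich intervals.

Fix a valid $(a+t)$-colouring of all members inside $J$. A subinterval with $f\ge b$ misses at most $a+t-b=(c^2+c)k$ colours. A colour occurring at most twice in a rich interval is missed by at least $c-2$ of its $c$ subintervals. The number of such colours is thus at most
$$\frac{c}{c-2}(c^2+c)k\le(c^2+4c)k=:\tau.$$

Cut $J$ from left to right into shortest possible rich windows. Make the non-rich remainder, together with a dummy point after $J$, into a last window. This last window is not contained in the union of the members inside $J$.

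By minimality, every rich interval contains the right endpoint of a rich window. So each member in the statement contains two such endpoints, and hence a whole window. Lemma 13 with $s=ck$ bounds the number of colours by
$$\tau+2ck+12\tau/c=(c^2+18c+48)k\le T.\qquad∎$$

**Proof of Theorem 1.** Assume $F\ne\emptyset$. Replace $k$ by $\min(k,\max_{I\in F}|I|)$. This does not change validity, and it ensures $k\le n$ and $\chi(F)\ge k$. Let $c$ be the least power of two with $c\ge30/\varepsilon$. We run two algorithms and return the best colouring found.

*First algorithm.* Apply Proposition 9 with $\lambda=c^3$ and $\eta=\varepsilon$, for every $q\le ct$. If $\chi(F)\le ct$, this finds a valid colouring with at most $\chi(F)+\varepsilon k\le(1+\varepsilon)\chi(F)$ colours.

*Second algorithm.* Let $\mathcal A$ be the algorithm of Proposition 9 with $q=T$, $\lambda=c^2+24c$ and $\eta=1$. We remove members in rounds.

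In each round, set $x_0=0$. Let $x_j$ be the least $x>x_{j-1}$ such that $\mathcal A$ fails on the remaining members inside $(x_{j-1},x]$. Stop when there is no such $x$. Call $x_1,x_2,\dots$ the *separators*.

Algorithm $\mathcal A$ has succeeded on each gap left by the separators. Using the same colours in all gaps, we colour the remaining members that contain no separator with $T+k$ colours.

The remaining members that contain exactly one separator form stars whose hulls have ply at most two. They need at most $4k$ colours.

Remove both kinds of members. The round costs at most $T+5k\le(1+25/c)t$ colours.

We claim that after $i$ rounds every remaining member has $f(I)>it$, where $f$ always refers to the original family. This holds for $i=0$. Suppose it holds for $i$, and let $I$ be a remaining member with $f(I)\le(i+1)t$. By Lemma 14 with $a=it$, the remaining members inside $I$ can be coloured with $T$ colours. So $\mathcal A$ fails on no subfamily of them. Hence $I$ cannot contain two consecutive separators, and it is removed in round $i+1$.

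There are therefore at most $\lceil\chi(F)/t\rceil$ rounds. Merge all their colourings by Lemma 7. If $\chi(F)>ct$, the number of colours is at most
$$(1+25/c)(\chi(F)+t)\le(1+25/c)(1+1/c)\chi(F)\le(1+\varepsilon)\chi(F).$$

Both algorithms make polynomially many calls to Proposition 9, with $\lambda/\eta\le\mathrm{poly}(1/\varepsilon)$. This gives the stated running time. ∎

## References

1. P. Cheilaris, L. Gargano, A. A. Rescigno and S. Smorodinsky. Strong conflict-free coloring for intervals. *Algorithmica* 70 (2014), 732–749.
2. P. Cheilaris and S. Smorodinsky. Conflict-free coloring with respect to a subset of intervals. arXiv:1204.6422.
3. S. M. Dhannya and N. S. Narayanaswamy. Perfect resolution of strong conflict-free colouring of interval hypergraphs. arXiv:1707.05071.
4. S. M. Dhannya and N. S. Narayanaswamy. Perfect resolution of conflict-free colouring of interval hypergraphs. *STACS 2020*, LIPIcs 154, 52:1–52:16.
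5. L. Gargano and A. A. Rescigno. Strong conflict-free coloring of intervals. arXiv:1205.1900.
6. M. Greenwald and S. Khanna. Space-efficient online computation of quantile summaries. *SIGMOD 2001*, 58–66.
7. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001), 512–530.
8. S. Roy, R. Hariharasubramanian, T. Dwary and B. Das. Coloring variants on split, starlike and well-partitioned chordal graphs: algorithms, bounds and hardness. arXiv:2611.35972.
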